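\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\def\ZZ{\mathbb{Z}}
\def\CP{\mathbb{C}P^\infty}
\def\K{\mathcal{K}}
\def\Z{\mathcal{Z}}
\def\ZK{\Z_\K}
\def\DJ{\mathit{DJ}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Whitehead products in Davis--Januszkiewicz spaces]{A short proof of the flag and chordal criteria for Whitehead products in Davis--Januszkiewicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panov, Theriault and Vylegzhanin described the part of $\pi_*(\DJ(\K))$ generated by the two-spheres at the vertices of a simplicial complex $\K$ under Whitehead products and compositions. It is the whole of $\pi_*(\DJ(\K))$ exactly when $\K$ is flag, and its standard generators in higher degrees satisfy only universal relations exactly when the $1$-skeleton of $\K$ is chordal. We give a short proof from classical results. The commutator calculus is replaced by the connectedness of a graph, and the homotopy theory by one induction based on Ganea's fibration. The description of the quasi-Lie subalgebra follows as well.
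\end{abstract}

\maketitle

\section{Introduction}

Consider a simplicial complex $\K$ with vertex set $[m]=\{1,\dots,m\}$ and its \emph{Davis--Januszkiewicz space}
\[
  \DJ(\K)=\bigcup_{I\in\K}(\CP)^I\subset(\CP)^m.
\]
The bottom cell of the $i$th copy of $\CP$ defines a class $t_i\in\pi_2(\DJ(\K))$, and together these classes give a map $t\colon(S^2)^{\vee m}\to\DJ(\K)$. Let $QL(\K)$ be the smallest subgroup of $\pi_*(\DJ(\K))$ that contains the $t_i$ and is closed under Whitehead products. Let $S(\K)$ be the smallest one that is also closed under composition with elements of the homotopy groups of spheres.

Both groups are described in terms of brackets introduced by Grbi\'c, Panov, Theriault and Wu~\cite{gptw}. Take $J\subset[m]$ and a component of the full subcomplex $\K_J$ that does not contain $\max J$. Let $j$ be the least vertex of this component, and write $J\setminus\{j\}=\{i_1<\dots<i_k\}$. The associated \emph{GPTW element} is
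\[
  [t_{i_1},[t_{i_2},\dots[t_{i_k},t_j]\dots]]\in\pi_{|J|+1}(\DJ(\K)).
\]
Let $W_\K$ be the wedge of one sphere $S^{|J|+1}$ for each such choice of a subset and a component. The GPTW elements define a map $g\colon W_\K\to\DJ(\K)$, and hence a homomorphism
\[
  \varPhi=\varPhi_\K\colon\ZZ\langle t_1,\dots,t_m\rangle\oplus\pi_*(W_\K)\to\pi_*(\DJ(\K)).
\]

Recall that $\K$ is \emph{flag} if all its minimal non-faces have two elements, and that a graph is \emph{chordal} if none of its induced subgraphs is a cycle of length at least four. Our purpose is to give a simpler proof of the following theorem of Panov, Theriault and Vylegzhanin.

\begin{thm}[{\cite[Theorems 1.4 and 1.5]{ptv}}]\label{thm:main}
Let $\K$ be a simplicial complex with vertex set $[m]$.
\begin{enumerate}
\item $S(\K)=\Img\varPhi=\Img t_*$. This group is spanned by the composites $w\circ\alpha$, where $w$ is an iterated Whitehead product of the $t_i$ and $\alpha\in\pi_*(S^{|w|})$.
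\item $\varPhi$ is surjective if and only if $\K$ is flag.
\item $\varPhi$ is injective if and only if the $1$-skeleton $\K^1$ is chordal.
\end{enumerate}
In particular, $\K$ is flag if and only if $t$ is surjective on homotopy groups, and if and only if the composites $w\circ\alpha$ span $\pi_*(\DJ(\K))$.
\end{thm}

We also reprove the rewriting theorem \cite[Theorem~1.3]{ptv} and the description of $QL(\K)$ in \cite[Theorem~1.7]{ptv}; see Theorems~\ref{thm:rewrite} and~\ref{thm:QL}.

In~\cite{ptv}, part (1) rests on a sequence of commutator identities \cite[Lemmas 3.5--3.8]{ptv}, on the generation theorem \cite[Theorem~4.3]{gptw} and on the algorithm \cite[Algorithm~5.4]{vy}. Parts (2) and (3) use in addition the loop space splitting of Panov and Theriault~\cite{pt}, the Hurewicz images of Whitehead products found by Abramyan and Panov~\cite{ap}, and McGavran's description of the moment-angle manifolds of polygons~\cite{mcg}. None of these results is used here. The proof has three steps.

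First, modulo products of shorter brackets, a nested bracket in given letters is determined up to sign by its innermost pair. By the Jacobi identity, the pairs for which it can be rewritten form a disjoint union of complete graphs, and we only have to observe that this graph is connected (Section~\ref{sec:rewrite}). No sign is computed, and repeated letters are handled by the same argument. The link between such brackets and connected components is known for partially commutative metabelian Lie algebras from Poroshenko and Timoshenko~\cite{poti}, and it underlies \cite[Theorem~4.3]{gptw}.

Second, for flag $\K$ we show that every map from a suspension to $\DJ(\K)$ lifts through $t$ (Section~\ref{sec:lift}). This is a form of the theorem of~\cite{pt} for these spaces. We cut $\K$ along a full subcomplex and use that the fibre of the resulting retraction is a wedge. That device is due to Theriault~\cite{th}, and was used to study loop spaces and their homology by Stanton~\cite{st} and by Stanton and Vylegzhanin \cite[\S3]{sv}; a related induction appears in Cai~\cite{cai}. Keeping track only of which maps lift makes the induction very short.

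Third, we deduce injectivity from surjectivity by counting ranks in homology (Section~\ref{sec:criteria}). This reverses the order of the argument in~\cite{ptv}, and it is the reason why the Hurewicz images of the GPTW elements are not needed. The treatment of non-flag complexes, and the reductions to the flagification and to an induced cycle, follow~\cite{ptv}. We do not recover the explicit signed formulas of that paper, which serve other purposes there.

\section{Preliminaries}

Spaces are well-pointed and have the homotopy type of CW-complexes. Lifts and factorisations are up to homotopy. We write $|x|=n$ for $x\in\pi_n$.

\subsection{Polyhedral products}
For $J\subset[m]$, forgetting the coordinates outside $J$ retracts $\DJ(\K)$ onto $\DJ(\K_J)$. The \emph{moment-angle complex} $\ZK=\bigcup_{I\in\K}(D^2)^I\times(S^1)^{[m]\setminus I}$ is the homotopy fibre of the inclusion $\DJ(\K)\to(\CP)^m$ \cite[Theorem~4.3.2]{bp}. The source and target of this inclusion have the same $3$-skeleton $(S^2)^{\vee m}$. Hence the $t_i$ form a basis of $\pi_2(\DJ(\K))$, the space $\ZK$ is $2$-connected, and $\pi_n(\ZK)\cong\pi_n(\DJ(\K))$ for $n\ge3$. So $g$ lifts to a map
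\[
  \widehat g\colon W_\K\to\ZK.
\]
The homomorphism $\varPhi$ is bijective in degree $2$ and is identified with $\widehat g_*$ in higher degrees.

Give $D^2$ one cell in each of the dimensions $0,1,2$. The cells of $\ZK$ are then indexed by pairs $I\subset J\subset[m]$ with $I\in\K$: take the $2$-cell in the coordinates $I$, the $1$-cell in the coordinates $J\setminus I$, and the basepoint elsewhere. For fixed $J$ these cells span a shifted copy of the augmented simplicial chain complex of $\K_J$. This gives the standard formula \cite[\S4.5]{bp}
\begin{equation}\label{eq:homology}
  H_n(\ZK)\cong\bigoplus_{J\subset[m]}\widetilde H_{n-|J|-1}(\K_J).
\end{equation}
It holds also for complexes on $[m]$ in which some singletons are not faces, and it is natural for inclusions of complexes on $[m]$.

\subsection{Whitehead products}
We use the following facts from \cite[X.7, X.8]{wh}. In degrees at least two the Whitehead product is natural, bilinear and commutative up to sign, and it satisfies the Jacobi identity
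\[
  \pm[x,[y,z]]\pm[y,[z,x]]\pm[z,[x,y]]=0.
\]
It vanishes in H-spaces such as $\CP$ and $\CP\times\CP$, so
\begin{equation}\label{eq:edge}
  [t_i,t_j]=0\qquad\text{if } i=j \text{ or } \{i,j\}\in\K.
\end{equation}
For $n\ge3$ the Hopf map $\eta\colon S^{n+1}\to S^n$ is a suspension of order two, and its fourfold iterate is trivial \cite[Ch.~V]{toda}. So for $|y|\ge3$ the operation $y\mapsto y\circ\eta$ is additive, and
\begin{equation}\label{eq:eta}
  [x,y\circ\eta]=[y\circ\eta,x]=[x,y]\circ\eta,\qquad y\circ\eta^4=0.
\end{equation}
The \emph{length} of an iterated product is its number of letters, counted with multiplicity. A single letter is a product of length one.

Hilton's theorem~\cite{hilton} states that the homotopy groups of a finite wedge of simply connected spheres are $\bigoplus_b b\circ\pi_*(S^{|b|})$. Here $b$ runs over certain iterated Whitehead products of the inclusions of the spheres, the \emph{basic commutators}.

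\subsection{Homotopy fibres}
Let $\ev_P\colon\Sigma\Omega P\to P$ be the evaluation map. Every map $\Sigma Y\to P$ factors through $\ev_P$, by adjunction. For $P=\CP$ we have $\Sigma\Omega P\simeq S^2$, and $\ev_P$ is a generator of $\pi_2(P)$.

\begin{thm}[Ganea~\cite{ganea}]\label{thm:ganea}
For simply connected $P$ and $Q$ there is a homotopy fibration
$\Sigma(\Omega P\wedge\Omega Q)\to P\vee Q\to P\times Q$
whose first map is the generalised Whitehead product $[\ev_P,\ev_Q]$.
\end{thm}

\begin{thm}[Mather~\cite{mather}]\label{thm:mather}
Let a CW-complex $X$ be the union of subcomplexes $A$ and $B$, and let $r$ be a map from $X$ to a connected space. The homotopy fibre of $r$ is the homotopy pushout of the homotopy fibres of $r|_A$ and $r|_B$ along that of $r|_{A\cap B}$.
\end{thm}

\section{Rewriting iterated Whitehead products}\label{sec:rewrite}

Let $G_0\subset\pi_*(\DJ(\K))$ be the span of the GPTW elements and their iterated Whitehead products, and put
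\[
  G=G_0+G_0\circ\eta+G_0\circ\eta^2+G_0\circ\eta^3.
\]
By~\eqref{eq:eta}, the group $G$ is closed under Whitehead products and under composition with~$\eta$. It lies in $\Img g_*$.

\begin{thm}\label{thm:rewrite}
Every iterated Whitehead product of the $t_i$ of length $n\ge2$ belongs to $G$. If its letters are distinct, it belongs to $G_0$.
\end{thm}

For repeated letters we need one observation.

\begin{lmm}\label{lmm:iij}
For all $i,j\in[m]$, the product $[t_i,[t_i,t_j]]$ is a multiple of $[t_i,t_j]\circ\eta$.
\end{lmm}

\begin{proof}
By~\eqref{eq:edge} we may assume $i\ne j$, and by naturality we may work in $\CP\vee\CP$. By Theorem~\ref{thm:ganea}, the map $[t_i,t_j]\colon S^3\to\CP\vee\CP$ is the homotopy fibre of the inclusion into $\CP\times\CP$. So $\pi_4(\CP\vee\CP)$ is generated by $[t_i,t_j]\circ\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rewrite}]
We use induction on $n$. Fix a list $x_1=t_{i_1},\dots,x_n=t_{i_n}$, and consider the products in which each entry of the list is used exactly once. Put $H=G_0$ if the indices $i_1,\dots,i_n$ are distinct, and $H=G$ otherwise. We must show that all these products lie in $H$. Write $\ad_r=[x_r,-]$.

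\emph{Step 1: reduction to nested products.} Up to sign, each product is either \emph{nested}, that is, of the form
\begin{equation}\label{eq:nested}
  \ad_{r_1}\cdots\ad_{r_{n-2}}[x_p,x_q],
\end{equation}
or of the form $\ad_{r_1}\cdots\ad_{r_k}[u,v]$, where $k\ge0$ and both $u$ and $v$ have length at least two. Since $\ad_r[u,v]=\pm[\ad_ru,v]\pm[u,\ad_rv]$, a product of the second kind is a sum of terms $\pm[u',v']$, where $u'$ and $v'$ are products of length at least two on complementary sublists. By induction $u',v'\in H$. So all products of the second kind lie in $H$.

\emph{Step 2: a graph.} If $z$ has length at least two, then in the identity
\[
  \ad_r\ad_sz=\pm\ad_s\ad_rz\pm[[x_r,x_s],z]
\]
the last term gives rise to a product of the second kind. Thus, up to sign and modulo $H$, the product~\eqref{eq:nested} depends only on the pair $\{p,q\}$. Define a graph $\Gamma$ on $\{1,\dots,n\}$ by joining $p$ and $q$ when~\eqref{eq:nested} lies in $H$. We must show that $\Gamma$ is complete.

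Given distinct $p,q,r$, apply the remaining $n-3$ operators $\ad_s$ to the Jacobi identity for $x_p,x_q,x_r$. This shows that if two of the pairs $\{p,q\}$, $\{q,r\}$, $\{r,p\}$ are edges of $\Gamma$, then so is the third. It therefore suffices to show that $\Gamma$ is connected.

\emph{Step 3: connectedness.} Suppose that the indices are distinct, and identify the vertices of $\Gamma$ with $J=\{i_1,\dots,i_n\}$. By~\eqref{eq:edge}, $\Gamma$ contains every edge of $\K_J$. The GPTW elements join $\max J$ to a vertex in each of the other components of $\K_J$. So $\Gamma$ is connected.

Suppose instead that $i_p=i_q$ for some $p\ne q$. Then $p$ is joined to $q$ by~\eqref{eq:edge}. For any other $r$, Lemma~\ref{lmm:iij} and~\eqref{eq:eta} show that the nested product $\ad\cdots\ad\,[x_q,[x_p,x_r]]$ is a multiple of $(\ad\cdots\ad\,[x_p,x_r])\circ\eta$. This lies in $G$, by the inductive hypothesis for length $n-1$. So $p$ is joined to every other vertex.
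\end{proof}

\section{Lifting maps from suspensions}\label{sec:lift}

The surjectivity in Theorem~\ref{thm:main} is proved for all suspensions in place of spheres, because this stronger statement passes through an induction.

\begin{prp}\label{prp:lift}
If $\K$ is flag, then every map $f\colon\Sigma Y\to\DJ(\K)$ lifts through $t\colon(S^2)^{\vee m}\to\DJ(\K)$.
\end{prp}

Note that the classes in $[\Sigma Y,X]$ that lift through a given map $X'\to X$ form a subgroup. We write these groups additively, although they need not be abelian.

\begin{lmm}\label{lmm:wedge}
If $P$ and $Q$ are simply connected, then every map $f\colon\Sigma Y\to P\vee Q$ lifts through $\ev_P\vee\ev_Q\colon\Sigma\Omega P\vee\Sigma\Omega Q\to P\vee Q$.
\end{lmm}

\begin{proof}
Let $f_P$ and $f_Q$ be the composites of $f$ with the retractions of $P\vee Q$ onto its two summands. Both lift, by adjunction. The class $f-f_P-f_Q$ is trivial in $P\times Q$, so it factors through $[\ev_P,\ev_Q]$ by Theorem~\ref{thm:ganea}. This Whitehead product lifts by naturality.
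\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:lift}]
We use induction on $m$. If $\K$ is a simplex, then $\DJ(\K)=(\CP)^m$ and $f$ is the sum of its coordinates. Each coordinate factors through $S^2\simeq\Sigma\Omega\CP\to\CP$, so $f$ lifts.

Otherwise, being flag, $\K$ has two non-adjacent vertices $i$ and $j$. Put
\[
  A=\DJ(\K_{[m]\setminus\{i\}}),\qquad B=\DJ(\K_{[m]\setminus\{j\}}),\qquad C=\DJ(\K_{[m]\setminus\{i,j\}}).
\]
No face contains both $i$ and $j$, so $\DJ(\K)=A\cup B$ and $A\cap B=C$. Full subcomplexes of $\K$ are flag. Hence, by induction, every map from a suspension into $A$ or into $B$ lifts through $t$.

Let $r\colon\DJ(\K)\to C$ be the retraction, and let $F_A$ and $F_B$ be the homotopy fibres of $r|_A$ and $r|_B$. They are simply connected, as they are fibres of retractions of simply connected spaces. The homotopy fibre of $r|_C$ is contractible. By Theorem~\ref{thm:mather}, the homotopy fibre of $r$ is therefore $F_A\vee F_B$, with $F_A$ mapping to $A$ and $F_B$ to $B$.

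Regard $r\circ f$ as a map into $C\subset A\subset\DJ(\K)$; it lifts through $t$. The difference $f-r\circ f$ is killed by $r$, so it factors through $F_A\vee F_B$. By Lemma~\ref{lmm:wedge} it factors through the composite
\[
  \Sigma\Omega F_A\vee\Sigma\Omega F_B\to F_A\vee F_B\to\DJ(\K).
\]
On each wedge summand this composite is a map from a suspension into $A$ or $B$, so it lifts through $t$. Hence $f-r\circ f$ lifts, and so does $f$.
\end{proof}

\section{The flag and chordal criteria}\label{sec:criteria}

For the chordal case we need some information on the homology of $\ZK$. The quotient of a product by a null homotopic torus in the proof below is a standard device; compare~\cite{gt}.

\begin{lmm}\label{lmm:spherical}
Let $\K$ be flag with $\K^1$ chordal. Then $H_n(\ZK)$ and $H_n(W_\K)$ are free abelian groups of the same finite rank for every $n$, and the Hurewicz homomorphism $\pi_n(\ZK)\to H_n(\ZK)$ is surjective for $n>0$.
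\end{lmm}

\begin{proof}
By Dirac's theorem~\cite{dirac}, a nonempty chordal graph has a vertex whose neighbours are pairwise adjacent. So each nonempty $\K_J$ has a vertex whose link is empty or a simplex. Deleting this vertex either removes an isolated point or preserves the homotopy type. By induction on $|J|$, the components of $\K_J$ are contractible. Then~\eqref{eq:homology} gives
\[
  H_n(\ZK)\cong\bigoplus_{|J|=n-1}\widetilde H_0(\K_J)\qquad(n>0).
\]
The rank of $\widetilde H_0(\K_J)$ is the number of spheres of $W_\K$ indexed by $J$. This proves the first assertion.

The group $\widetilde H_0(\K_J)$ is generated by the differences $[i]-[j]$ of non-adjacent vertices $i,j\in J$. By the naturality of~\eqref{eq:homology}, such a class comes from the moment-angle complex of the subcomplex $\{\varnothing,\{i\},\{j\}\}$ on $[m]$. That space is
\[
  S^3\times T\subset\ZK,\qquad\text{where } T=(S^1)^{[m]\setminus\{i,j\}}.
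\]
The torus $\ast\times T$ is null homotopic in $\ZK$: contract its coordinates one at a time through $D^2$, which is possible since every singleton is a face of $\K$. So the inclusion of $S^3\times T$ factors through
\[
  (S^3\times T)/(\ast\times T)\simeq S^3\vee\Sigma^3T.
\]
This is a wedge of spheres, so the class is in the Hurewicz image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (1).} Let $S'$ be the span of the composites $w\circ\alpha$. The group $\Img t_*$ contains the $t_i$ and is closed under Whitehead products and compositions. So $S'\subset S(\K)\subset\Img t_*$, and Hilton's theorem gives $\Img t_*\subset S'$. Since $g$ factors through $t$, we have $\Img\varPhi\subset\Img t_*$.

It remains to show that each $w\circ\alpha$ lies in $\Img\varPhi$. If $w=t_i$, then $w\circ\alpha$ is a multiple of $t_i$ or zero, because $\pi_n(\CP)=0$ for $n>2$. Otherwise $w=g\circ\overline w$ for some $\overline w\in\pi_*(W_\K)$ by Theorem~\ref{thm:rewrite}, and $w\circ\alpha=g\circ(\overline w\circ\alpha)$.

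\smallskip
\emph{Part (2).} If $\K$ is flag, then $t_*$ is surjective by Proposition~\ref{prp:lift}. By part (1), so is $\varPhi$.

If $\K$ is not flag, choose a minimal non-face $J$ with $|J|\ge3$. Then $\Z_{\K_J}$ is the boundary of $(D^2)^J$, so $\pi_{2|J|-1}(\DJ(\K_J))\cong\ZZ$. The retraction $\DJ(\K)\to\DJ(\K_J)$ is surjective on homotopy groups. It kills $t_i$ for $i\notin J$, and any two vertices of $J$ are adjacent. By~\eqref{eq:edge} it kills every $[t_i,t_j]$, and hence every GPTW element. So its composite with $g$ is null homotopic, and $\varPhi$ is not surjective in degree $2|J|-1$.

\smallskip
\emph{Part (3).} Suppose that $\K^1$ is chordal, and let $\K^f\supset\K$ be the flag complex with the same $1$-skeleton. Then $W_{\K^f}=W_\K$ and $\varPhi_{\K^f}$ factors through $\varPhi_\K$, so we may assume that $\K$ is flag. By part (2), the map $\widehat g\colon W_\K\to\ZK$ is surjective on homotopy groups. By Lemma~\ref{lmm:spherical} it is then surjective on homology, and therefore bijective on homology, since the groups are free of the same finite rank. Both spaces are simply connected, so $\widehat g$ is a homotopy equivalence and $\varPhi$ is injective.

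Conversely, suppose that $\varPhi_\K$ is injective and that $\K_J$ is a cycle with $|J|\ge4$. The space $W_{\K_J}$ is a subwedge of $W_\K$, hence a retract, so $\varPhi_{\K_J}$ is injective. It is surjective by part (2), as $\K_J$ is flag. So $\widehat g\colon W_{\K_J}\to\Z_{\K_J}$ is a homotopy equivalence. But $W_{\K_J}$ has dimension at most $|J|+1$, while $H_{|J|+2}(\Z_{\K_J})$ contains $\widetilde H_1(\K_J)\cong\ZZ$ by~\eqref{eq:homology}. This is a contradiction.
\end{proof}

\section{The quasi-Lie algebra $QL(\K)$}

For $n\ge3$ let $\iota$ be the identity of $S^n$, and let $A_n\subset\pi_*(S^n)$ be the span of
\[
  \iota\circ\eta^k,\qquad[\iota,\iota]\circ\eta^k,\qquad[\iota,[\iota,\iota]]\circ\eta^k\qquad(0\le k\le3).
\]
Using Hilton's decomposition of $\pi_*(W_\K)$, define the subgroup
\[
  Q(\K)=\ZZ\langle t_1,\dots,t_m\rangle\oplus\bigoplus_b b\circ A_{|b|}
\]
of the domain of $\varPhi$.

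\begin{thm}\label{thm:QL}
For every $\K$ we have $QL(\K)=\ZZ\langle t_1,\dots,t_m\rangle\oplus G=\varPhi(Q(\K))$, and the map $QL(\K)\to QL(\K^f)$ is surjective. If $\K^1$ is chordal, then $Q(\K)\cong QL(\K)\cong QL(\K^f)$, and these groups have no $p$-torsion for $p>3$.
\end{thm}

Two further classical results are used here, as they are in~\cite{ptv}. The Barratt--Hilton formula \cite[Theorem~3.24]{bh} states that $[x,y\circ\eta]=[x,y]\circ\eta\pm[[x,y],y]$ for $x,y\in\pi_2$. By a theorem of Hilton \cite[Theorem~3]{hilton-ql}, a graded quasi-Lie ring is spanned by the elements $b$, $[b,b]$ and $[b,[b,b]]$, where $b$ runs over the basic commutators in a set of homogeneous generators.

\begin{proof}
Since $t_i\circ\eta=0$, the Barratt--Hilton formula sharpens Lemma~\ref{lmm:iij} to the identity $[t_i,[t_i,t_j]]=[t_i,t_j]\circ\eta$ of \cite[Proposition~3.2]{ptv}. Any product $w$ of length at least two contains an innermost bracket $[t_i,t_j]$. By~\eqref{eq:eta}, replacing this bracket with $[t_i,[t_i,t_j]]$ turns $w$ into $w\circ\eta$. So $QL(\K)$ is closed under composition with $\eta$ in degrees at least three, and it contains $G$. Theorem~\ref{thm:rewrite} now gives the first equality. The second follows by applying Hilton's spanning theorem to $G_0$.

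The map $QL(\K)\to QL(\K^f)$ is surjective because its image contains the generators $t_i$. If $\K^1$ is chordal, then $\varPhi_\K$ and $\varPhi_{\K^f}$ are injective by Theorem~\ref{thm:main}, and $Q(\K)=Q(\K^f)$. This gives the two isomorphisms.

Finally, we have $2\eta=0$ and $3[\iota,[\iota,\iota]]=0$, and $2[\iota,\iota]=0$ for odd $n$. So the listed generators of $A_n$ are killed by $6$, except for $\iota$ and, when $n$ is even, $[\iota,\iota]$. These exceptions have infinite order and lie in different degrees. Hence the torsion of $A_n$, and of $Q(\K)$, is killed by $6$.
\end{proof}

\end{document}
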